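\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\xx}{\mathrm x}
\newcommand{\yy}{\mathrm y}
\newcommand{\zz}{\mathrm z}
\newcommand{\vv}{\mathrm v}
\newcommand{\DD}{\mathrm D}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calA}{\mathcal A}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dom}{dom}

\title[Doubly nonlinear equations via proximal aiming]
{A short proof of De Giorgi's inequality for doubly nonlinear equations
via proximal aiming}
\author{Claude}
\date{Autonomous unpublished manuscript}

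\begin{document}

\begin{abstract}
Pinzi, Riva and Savar\'e proved that the energy-dissipation functional of a
doubly nonlinear equation in a separable reflexive Banach space has a
nonpositive minimum, with no convexity of the energy and no smoothness of the
dissipation potential. An elementary proof of their theorem is given here under
the same hypotheses. It uses an explicit recursion, borrowed from control
theory, whose discrete energy-dissipation estimate is a single application of
Taylor's formula. One passage to the limit then yields a curve satisfying the
energy-dissipation inequality at every time.

The same recursion handles time-dependent energies and dissipation potentials
depending on time and state.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

We give a short existence proof related to the \emph{doubly nonlinear inclusion}
\begin{equation}\label{eq:DNE}
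 \partial\psi(\dot\xx(t))+\partial\varphi(\xx(t))\ni0
 \quad\text{for a.e. }t\in(0,T),\qquad \xx(0)=x_0,
\end{equation}
in a separable reflexive Banach space $X$. The \emph{dissipation potential}
$\psi$ is convex and superlinear, whereas the \emph{energy} $\varphi$ may be
nonconvex. Following De Giorgi, Marino and Tosques \cite{DMT}, one looks for
curves satisfying the energy-dissipation inequality
\begin{equation}\label{eq:EDI}
 \varphi(\xx(T))+\int_0^T\big(\psi(\dot\xx)+S^-(\xx)\big)\,d\tau\le\varphi(x_0),
\end{equation}
where $S^-$ is the lower semicontinuous envelope of
$x\mapsto\inf_{z\in\partial\varphi(x)}\psi^*(-z)$. A suitable chain rule turns
\eqref{eq:EDI} into the equation, so the existence problem consists in producing
such a curve.

The classical route is the Minimizing Movement scheme \cite{AGS,RS,MRS}. For
nonconvex energies it relies on De Giorgi's variational interpolants, which
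require a measurable selection of minimizers and the differentiation of the
minimal value with respect to the time step. In Banach spaces this was done by
Mielke, Rossi and Savar\'e \cite{MRS} for radially differentiable potentials.
Mielke and Rossi \cite{MR} removed that restriction in reflexive spaces by a
smooth renorming, a Moreau--Yosida regularization of the potential and a further
limit. For gradient flows in metric spaces, elliptic regularization is an
alternative \cite{RSSS,GQ}.

Pinzi, Riva and Savar\'e \cite{PRS} recently proved that the functional behind
\eqref{eq:EDI}, and its exponentially weighted versions, have a nonpositive
minimum under very weak hypotheses, which allow $\psi$ to be nonsmooth and to
take the value $+\infty$. They lift the problem to measures solving a continuity
equation. Their proof then combines the superposition principle, a compactness
theory for Banach-valued measures, a minimax theorem and a comparison principle
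for a Hamilton--Jacobi inequality.

Our aim is to prove their main result \cite[Theorem 2.5]{PRS}, and its
nonautonomous version, without the tools of either route. Apart from textbook
convex analysis and integration theory, we only use weak compactness in
$L^1(0,T;X)$. Unlike the proof in \cite{PRS}, ours discretizes time, and it does
not give the duality formula obtained there.

\subsection*{The argument in Euclidean spaces}
Let $X=\R^d$, let $\varphi$ have compact sublevels, and put
$g(x)=\sqrt{1+|x|^2}-1$. Fix a large number $k$.

\smallskip
\textbf{Step 1. Doubling the variable.}
To the current position $x$ we attach a point $y$ minimizing
$\varphi(y)+kg(x-y)$. The vector $z=k\DD g(x-y)$ is both a subgradient of
$\varphi$ at $y$ and the gradient of this penalized energy with respect to $x$.

\smallskip
\textbf{Step 2. Aiming.}
We choose $v$ with $\langle z,v\rangle=-\psi(v)-\psi^*(-z)$ and move $x$ with
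velocity $v$ for a time $h$, keeping $y$ fixed. By Taylor's formula the penalized
energy drops by $h(\psi(v)+\psi^*(-z))$, up to an error $kh^2|v|^2$. Updating $y$
can only lower it further.

\smallskip
\textbf{Step 3. Passing to the limit.}
Since $|z|\le k$, the velocity is bounded in terms of $k$ alone, and we may take
$h$ so small that the errors add up to at most $T/k$. As $k\to\infty$ the points
$x$ and $y$ merge, and \eqref{eq:EDI} follows by lower semicontinuity.

\smallskip
Steps 1 and 2 come from control theory. They are the \emph{extremal shift} of
Krasovskii and Subbotin \cite{KS}, or \emph{proximal aiming}
\cite[Chapter 4]{CLSW}, in the inf-convolution form used by Clarke, Ledyaev,
Sontag and Subbotin \cite{CLSS} for Lyapunov functions. The connection is the
remark, made in the introduction of \cite{PRS}, that $\varphi$ formally solves
the Hamilton--Jacobi equation of the Bolza problem with Lagrangian $\psi+S^-$;
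see \cite{DF} for Bolza problems with discontinuous Lagrangians in finite
dimension. Our contribution is the observation that this recursion gives
De Giorgi's inequality directly, in the full generality of \cite{PRS}.

\subsection*{What changes in infinite dimension}
The norm of $X$ need not be smooth, so we build $g$ from countably many linear
functionals, much like the weak norms of \cite[Section 5.1]{AGS} and
\cite[Section 3]{PRS}. Inf-convolutions in a weaker norm are also familiar in
infinite-dimensional control, see \cite{FGS}. Such a $g$ only detects weak
convergence. This is enough, because the energy and the slope are only evaluated
at $y$, which stays in a compact set. Finally, as in \cite[Section 2]{PRS}, we
confine the energy to a large ball, whose boundary the limit curve never reaches.

\medskip
\textbf{Plan of the paper.} Section \ref{sec:notation} recalls some standard
facts and defines $g$. The theorem is stated in Section \ref{sec:main}. The
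recursion is the subject of Section \ref{sec:scheme}, and Section
\ref{sec:limit} completes the proof. Section \ref{sec:time} treats the
nonautonomous case.

\section{Notation and preliminaries}\label{sec:notation}

Throughout, $X$ is a separable reflexive Banach space, $B_R$ is its closed ball
of radius $R$ centered at $0$, and $\|\xx\|_\infty:=\max_{[0,T]}\|\xx(t)\|$.

\subsection{Subdifferentials and conjugates}
Let $f\colon X\to(-\infty,+\infty]$. Its conjugate is
$f^*(z):=\sup_v\{\langle z,v\rangle-f(v)\}$, and $\partial f$ is its Fr\'echet
subdifferential. We need only one property of the latter: for $\eta\in C^1(X)$,
\begin{equation}\label{eq:fermat}
 \text{if $f-\eta$ has a local minimum at $y\in\dom f$, then }
 \DD\eta(y)\in\partial f(y).
\end{equation}
A convex lower semicontinuous function on a Banach space is weakly lower
semicontinuous. In particular, a proper, convex, lower semicontinuous and
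superlinear function on $X$ attains its minimum.

\subsection{Compactness}
We say that $f$ has \emph{boundedly compact sublevels} if $\{f\le C\}\cap B_R$ is
compact for all $C\in\R$ and $R>0$. Weakly convergent sequences are bounded, and
those lying in a compact set converge in norm. Hence for such an $f$
\begin{equation}\label{eq:wlsc}
 x_k\weak x\quad\Longrightarrow\quad f(x)\le\liminf_{k\to\infty}f(x_k).
\end{equation}
Since $X$ is reflexive, every curve in $AC([0,T];X)$ is the integral of its
derivative. We will use Dunford's theorem \cite[Theorem IV.2.1]{DU}: \emph{for
reflexive $X$, every bounded and uniformly integrable sequence in $L^1(0,T;X)$
has a weakly convergent subsequence.}

\subsection{A smooth penalization}
Let $(e_i)_{i\ge1}$ be a dense sequence in the unit ball of $X^*$, and define
\[
 g(x):=\sum_{i\ge1}2^{-i}\,\theta(\langle e_i,x\rangle),
 \qquad \theta(s):=\sqrt{1+s^2}-1 .
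\]
Then $g(0)=0$ and $g(x)>0$ for $x\ne0$. Since $|\theta'|\le1$ and
$0\le\theta''\le1$, the function $g$ is convex and of class $C^1$, with
$\DD g(x)=\sum_i2^{-i}\theta'(\langle e_i,x\rangle)e_i$. Taylor's formula,
applied to each term, gives
\begin{equation}\label{eq:taylor}
 \|\DD g(x)\|_*\le1,\qquad
 g(x+w)\le g(x)+\langle\DD g(x),w\rangle+\|w\|^2
 \qquad\text{for all }x,w\in X.
\end{equation}

\section{De Giorgi's functional and main result}\label{sec:main}

\subsection{Assumptions}
As in \cite{PRS}, the functions $\varphi,\psi\colon X\to(-\infty,+\infty]$
satisfy:
\begin{enumerate}[label=\textup{($\varphi$\arabic*)}]
 \item\label{phi1} $\varphi$ has boundedly compact sublevels;
 \item\label{phi2} $\varphi(x)\ge-c_1-c_2\|x\|$ on $X$, for some $c_1,c_2\ge0$;
\end{enumerate}
\begin{enumerate}[label=\textup{($\psi$\arabic*)}]
 \item\label{psi1} $\psi$ is convex and lower semicontinuous;
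 \item\label{psi2} $\psi(v)/\|v\|\to+\infty$ as $\|v\|\to\infty$;
 \item\label{psi3} $\psi(0)<+\infty$.
\end{enumerate}
The \emph{relaxed slope} is
\begin{equation}\label{eq:slope}
 S^-(x):=\inf\Big\{\liminf_{n\to\infty}\psi^*(-z_n):\
 z_n\in\partial\varphi(x_n),\ x_n\to x\Big\},\qquad\inf\emptyset:=+\infty .
\end{equation}
It is lower semicontinuous, and both $\psi^*$ and $S^-$ are bounded below by
$-\psi(0)$. We fix $T>0$ and $x_0\in\dom\varphi$, and let
\[
 \calA:=\{\xx\in AC([0,T];X):\ \xx(0)=x_0\}.
\]
For $a\ge0$, $t\in[0,T]$ and $\xx\in\calA$, \emph{De Giorgi's functional} is
\[
 \calJ^a(t,\xx):=e^{-at}\varphi(\xx(t))
 +\int_0^te^{-a\tau}\big(\psi(\dot\xx)+S^-(\xx)+a\varphi(\xx)\big)\,d\tau
 -\varphi(x_0),
\]
where the term $a\varphi$ is absent if $a=0$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Assume \ref{phi1}--\ref{phi2} and \ref{psi1}--\ref{psi3}.
\begin{enumerate}[label=\textup{(\alph*)}]
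 \item There is $\xx\in\calA$ such that $\calJ^a(t,\xx)\le0$ for all
 $t\in[0,T]$ and all $a\ge0$.
 \item If $a>0$, or if $a=0$ and $S^-$ has boundedly compact sublevels, then
 $\calJ^a(T,\cdot)$ attains its minimum on $\calA$, and
 \[
  \min_{\xx\in\calA}\calJ^a(T,\xx)\le0 .
 \]
\end{enumerate}
\end{theorem}

Part (b) is \cite[Theorem 2.5]{PRS}. We deduce it from part (a), which needs no
compactness assumption on $S^-$.

\begin{remark}\label{rmk:equation}
Under the conditions (S) and (CR) of \cite[Proposition 2.2]{PRS}, that is, the
existence of suitable limiting subgradients and a chain rule, the minimum is zero
and the minimizers solve \eqref{eq:DNE} with the limiting subdifferential of
$\varphi$. This is De Giorgi's principle. It plays no role in our proofs.
\end{remark}

\subsection{Normalization and compactness of curves}
The potential $\psi$ is bounded below. Adding a constant to $\psi$ subtracts it
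from $S^-$ and does not change $\calJ^a$, so \emph{we assume from now on that
$\psi\ge0$}. The following lemma is standard.

\begin{lemma}\label{lem:compact}
Let $\psi\ge0$ satisfy \ref{psi1}--\ref{psi3}.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item For every $K>0$ there is $R(K)>\|x_0\|$ such that, for $\xx\in\calA$,
 \[
  \int_0^T\psi(\dot\xx)\,d\tau\le K(1+\|\xx\|_\infty)
  \quad\Longrightarrow\quad\|\xx\|_\infty<R(K).
 \]
 \item If $\xx_k\in\calA$ and $\sup_k\int_0^T\psi(\dot\xx_k)\,d\tau<\infty$,
 there is $\xx\in\calA$ such that, along a subsequence,
 $\dot\xx_k\weak\dot\xx$ in $L^1(0,T;X)$ and, for all $t\in[0,T]$ and $a\ge0$,
 \[
  \xx_k(t)\weak\xx(t),\qquad
  \int_0^te^{-a\tau}\psi(\dot\xx)\,d\tau
  \le\liminf_{k\to\infty}\int_0^te^{-a\tau}\psi(\dot\xx_k)\,d\tau .
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
For every $M>0$ there is $C_M\ge0$ with $\psi(v)\ge M\|v\|-C_M$ on $X$. In (i),
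the choice $M=2K$ gives
$2K(\|\xx\|_\infty-\|x_0\|)-C_{2K}T\le K(1+\|\xx\|_\infty)$, which bounds
$\|\xx\|_\infty$.

In (ii), we have
$M\int_E\|\dot\xx_k\|\le\int_0^T\psi(\dot\xx_k)+C_M|E|$ for every $M$ and every
measurable $E\subset[0,T]$. Thus $(\dot\xx_k)$ is bounded and uniformly
integrable, and a subsequence converges weakly in $L^1(0,T;X)$ to some $\vv$. Put
$\xx(t):=x_0+\int_0^t\vv$, so that $\xx_k(t)\weak\xx(t)$. The functional
$\vv\mapsto\int_0^te^{-a\tau}\psi(\vv)$ is convex and, by Fatou's lemma, lower
semicontinuous on $L^1(0,T;X)$. Hence it is weakly lower semicontinuous.
\end{proof}

\section{The aiming scheme}\label{sec:scheme}

The next proposition is the core of the proof.

\begin{prop}\label{prop:scheme}
Let $R>\|x_0\|$ and $k\ge1$. There are a piecewise affine curve $\xx_k\in\calA$
and piecewise constant maps $\yy_k\colon[0,T]\to B_R$ and
$\zz_k\colon[0,T]\to X^*$ such that, for every $t\in[0,T]$,
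\begin{gather}
 \zz_k(t)\in\partial\varphi(\yy_k(t))\quad\text{if }\|\yy_k(t)\|<R,
 \label{eq:subgradient}\\
 \varphi(\yy_k(t))+kg\big(\xx_k(t)-\yy_k(t)\big)
 +\int_0^t\big(\psi(\dot\xx_k)+\psi^*(-\zz_k)\big)\,d\tau
 \le\varphi(x_0)+\frac tk .
 \label{eq:discrete}
\end{gather}
\end{prop}

\begin{proof}
By \ref{psi2} there is $M\ge1$ such that $\psi(v)-k\|v\|>\psi(0)$ whenever
$\|v\|>M$. Choose a step $h=T/N\le(kM)^{-2}$ and put $t_n:=nh$. Starting from
$x_0$, define recursively
\begin{equation}\label{eq:scheme}
 \begin{aligned}
 y_n&\in\argmin_{y\in B_R}\big\{\varphi(y)+kg(x_n-y)\big\},
 &\qquad z_n&:=k\,\DD g(x_n-y_n),\\
 v_n&\in\argmin_{v\in X}\big\{\psi(v)+\langle z_n,v\rangle\big\},
 &\qquad x_{n+1}&:=x_n+hv_n .
 \end{aligned}
\end{equation}
The first minimum, which we call $E_n$, exists by \ref{phi1}. It is finite since
$x_0$ is a competitor, and $E_0\le\varphi(x_0)$. By \eqref{eq:fermat},
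$z_n\in\partial\varphi(y_n)$ if $\|y_n\|<R$. The second minimum exists by
\ref{psi1}--\ref{psi3}, and its value is $-\psi^*(-z_n)$ by the definition of the
conjugate. That is,
\begin{equation}\label{eq:fenchel}
 \langle z_n,v_n\rangle=-\psi(v_n)-\psi^*(-z_n).
\end{equation}
Since $\|z_n\|_*\le k$, comparison with $v=0$ gives $\|v_n\|\le M$.

For $0\le s\le h$ we have $ks^2\|v_n\|^2\le s/k$. Therefore \eqref{eq:taylor} and
\eqref{eq:fenchel} yield
\begin{equation}\label{eq:onestep}
 \varphi(y_n)+kg(x_n+sv_n-y_n)
 \le E_n-s\big(\psi(v_n)+\psi^*(-z_n)\big)+\frac sk .
\end{equation}
For $s=h$ the left-hand side is at least $E_{n+1}$, by the minimality of
$y_{n+1}$.

For $t\in[0,T]\cap[t_n,t_{n+1})$ set $\xx_k(t):=x_n+(t-t_n)v_n$,
$\yy_k(t):=y_n$ and $\zz_k(t):=z_n$. Adding \eqref{eq:onestep} over the steps
$0,\dots,n-1$ with $s=h$, and over the step $n$ with $s=t-t_n$, we obtain
\eqref{eq:discrete}.
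\end{proof}

\section{Passage to the limit and minimization}\label{sec:limit}

Put $K:=1+|\varphi(x_0)|+T\psi(0)+c_1+c_2$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We apply Proposition \ref{prop:scheme} with the radius $R=R(K)$ of Lemma
\ref{lem:compact}(i).

\textbf{Step 1}: \emph{the two curves merge.} Each term on the left of
\eqref{eq:discrete} is bounded below, uniformly in $k$ and $t$. So there is a
constant $C$, independent of $k$ and $t$, with
\[
 \varphi(\yy_k(t))\le C,\qquad g\big(\xx_k(t)-\yy_k(t)\big)\le\frac Ck,\qquad
 \int_0^T\psi(\dot\xx_k)\,d\tau\le C .
\]
Pass to the subsequence given by Lemma \ref{lem:compact}(ii), with limit
$\xx\in\calA$. For fixed $t$, the points $\yy_k(t)$ lie in the compact set
$\{\varphi\le C\}\cap B_R$. Any of their cluster points $y$ satisfies
$g(\xx(t)-y)=0$, because $g$ is weakly lower semicontinuous. Hence
\[
 \yy_k(t)\to\xx(t)\quad\text{in norm, for every }t\in[0,T].
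\]

\textbf{Step 2}: \emph{the inequality for $a=0$.} Take $t=T$ in
\eqref{eq:discrete}, use $g\ge0$ and $\psi^*\ge-\psi(0)$, and let $k\to\infty$.
We find
\[
 \int_0^T\psi(\dot\xx)\,d\tau\le\varphi(x_0)+T\psi(0)-\varphi(\xx(T))
 \le K(1+\|\xx\|_\infty),
\]
so $\|\xx\|_\infty<R$. Thus, for each $\tau$, we have $\|\yy_k(\tau)\|<R$ for
large $k$, and \eqref{eq:subgradient} and \eqref{eq:slope} give
\[
 S^-(\xx(\tau))\le\liminf_{k\to\infty}\psi^*(-\zz_k(\tau)).
\]
Now let $k\to\infty$ in \eqref{eq:discrete} for arbitrary $t$. The lower
semicontinuity of $\varphi$, Lemma \ref{lem:compact}(ii) and Fatou's lemma show
that $\calJ^0(t,\xx)\le0$ for all $t\in[0,T]$.

\textbf{Step 3}: \emph{the inequality for $a>0$.} By Step 2, $\varphi(\xx)$ is
bounded and $\psi(\dot\xx)+S^-(\xx)$ is integrable. An integration by parts gives
\[
 \calJ^a(t,\xx)=e^{-at}\calJ^0(t,\xx)
 +a\int_0^te^{-a\tau}\calJ^0(\tau,\xx)\,d\tau\le0 .\qedhere
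\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By part (a) there is a minimizing sequence with $\calJ^a(T,\xx_k)\le0$. Using
\ref{phi2}, $S^-\ge-\psi(0)$ and $e^{-aT}+\int_0^Tae^{-a\tau}d\tau=1$, we get
\[
 e^{-aT}\int_0^T\psi(\dot\xx_k)\,d\tau
 \le\varphi(x_0)+T\psi(0)+c_1+c_2\|\xx_k\|_\infty\le K(1+\|\xx_k\|_\infty).
\]
By Lemma \ref{lem:compact}(i) the curves stay in a fixed ball. Hence Lemma
\ref{lem:compact}(ii) applies and provides a limit $\xx\in\calA$.

The function $S^-+a\varphi$ has boundedly compact sublevels. For $a=0$ this is
assumed, and for $a>0$ its sublevels are closed subsets of sublevels of
$\varphi$. So $\varphi$ and $S^-+a\varphi$ both satisfy \eqref{eq:wlsc}, and both
are bounded below on balls. Fatou's lemma and Lemma \ref{lem:compact}(ii) give
$\calJ^a(T,\xx)\le\liminf_k\calJ^a(T,\xx_k)$. Thus $\xx$ is a minimizer and the
minimum is nonpositive.
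\end{proof}

\begin{remark}
The proof also covers the variant in \cite[Remark 2.1]{PRS}, where
$\varphi(x)\ge-c_1-c_2\|x\|^p$ and $\psi(v)/\|v\|^p\to\infty$ for some $p\ge1$.
One replaces $1+\|\xx\|_\infty$ by $1+\|\xx\|_\infty^p$ throughout, and proves
Lemma \ref{lem:compact}(i) with H\"older's inequality
$\|\xx-x_0\|_\infty^p\le T^{p-1}\int_0^T\|\dot\xx\|^p\,d\tau$.
\end{remark}

\section{Dependence on time and on the state}\label{sec:time}

This section is not needed for Theorem \ref{thm:main}. It shows that the same
recursion proves the nonautonomous version of the theorem.

Let $X_T:=[0,T]\times X$. Consider an energy
$\varphi\colon X_T\to(-\infty,+\infty]$ with domain $[0,T]\times D$, a point
$x_0\in D$, and a potential $\psi\colon X_T\times X\to(-\infty,+\infty]$.
Conjugates are taken in the last variable. We assume:
\begin{enumerate}[label=\textup{($\tilde\varphi$\arabic*)}]
 \item\label{tphi1} each $\varphi(t,\cdot)$ is lower semicontinuous, and
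 $\varphi(0,\cdot)$ has boundedly compact sublevels;
 \item\label{tphi2} $\varphi(\cdot,x)$ is differentiable for $x\in D$, and there
 are $b>0$ and $c\ge0$ such that $|\partial_t\varphi|\le bu$ on $[0,T]\times D$,
 where $u(t,x):=\varphi(t,x)+c(1+\|x\|)$;
 \item\label{tphi3} the number $a\ge b$ is such that
 $P:=a\varphi-\partial_t\varphi$, extended by $+\infty$ outside
 $[0,T]\times D$, is lower semicontinuous on $X_T$;
\end{enumerate}
\begin{enumerate}[label=\textup{($\tilde\psi$\arabic*)}]
 \item\label{tpsi1} each $\psi(t,x,\cdot)$ is convex and lower semicontinuous,
 and $\sup_{X_T}\psi(\cdot,\cdot,0)<\infty$;
 \item\label{tpsi2} $\psi(t,x,v)\ge G(v)$, where $G$ is superlinear and bounded
 below;
 \item\label{tpsi3} $\psi^*$ is upper semicontinuous on $X_T\times X^*$.
\end{enumerate}
By \ref{tphi2} and Gr\"onwall's lemma, $0\le u(s,x)\le e^{b|t-s|}u(t,x)$. Hence
$\varphi$ is lower semicontinuous on $X_T$, and every $\varphi(t,\cdot)$ has
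boundedly compact sublevels. Moreover,
\begin{equation}\label{eq:lower}
 \varphi\ge-c(1+\|x\|),\qquad P\ge(a-b)u-ac(1+\|x\|)
 \qquad\text{on }[0,T]\times D.
\end{equation}
In \cite[Section 6]{PRS} it is assumed that $\bar a\varphi-\partial_t\varphi$ is
lower semicontinuous and that $a\ge\max\{\bar a,b\}$. Adding $(a-\bar a)\varphi$
shows that this implies \ref{tphi3}.

The slope and the functional are now
\begin{align*}
 S^-(t,x)&:=\inf\Big\{\liminf_{n\to\infty}\psi^*(t_n,x_n,-z_n):\
 z_n\in\partial_x\varphi(t_n,x_n),\ (t_n,x_n)\to(t,x)\Big\},\\
 \calJ^a(t,\xx)&:=e^{-at}\varphi(t,\xx(t))
 +\int_0^te^{-a\tau}\big(\psi(\tau,\xx,\dot\xx)+(S^-+P)(\tau,\xx)\big)\,d\tau
 -\varphi(0,x_0).
\end{align*}

\begin{theorem}\label{thm:time}
Assume \ref{tphi1}--\ref{tphi3} and \ref{tpsi1}--\ref{tpsi3}. There is
$\xx\in\calA$ with $\calJ^a(t,\xx)\le0$ for all $t\in[0,T]$. If $a>b$, or if
$S^-$ has boundedly compact sublevels, then $\calJ^a(T,\cdot)$ attains its
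minimum on $\calA$, and the minimum is nonpositive.
\end{theorem}

This contains the first assertion of \cite[Theorem 6.5]{PRS}. The other
assertions of that theorem follow from it by De Giorgi's principle, as in Remark
\ref{rmk:equation}.

\subsection{Proof of Theorem \ref{thm:time}}
Adding a constant to $\psi$ and $G$, and replacing $G$ by $G^{**}$, we may assume
that $G\ge0$ satisfies \ref{psi1}--\ref{psi3}. Thus Lemma \ref{lem:compact}
applies to $G$. With $\psi_0:=\sup_{X_T}\psi(\cdot,\cdot,0)$ we have
$-\psi_0\le\psi^*(t,x,z)\le G^*(z)$, and $G^*$ is bounded on bounded sets. In
particular $\psi^*(t,x,\cdot)$ is continuous. We need the following lower
semicontinuity result of Ioffe type \cite{Ioffe}, and include its proof.

\begin{lemma}\label{lem:ioffe}
Let $(\sigma_k,\yy_k)\colon[0,T]\to X_T$ be measurable, with
$(\sigma_k(\tau),\yy_k(\tau))\to(\tau,\xx(\tau))$ for a.e.\ $\tau$, and let
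$\vv_k\weak\vv$ in $L^1(0,T;X)$. Then, for all $t\in[0,T]$,
\[
 \int_0^te^{-a\tau}\psi(\tau,\xx,\vv)\,d\tau
 \le\liminf_{k\to\infty}\int_0^te^{-a\tau}\psi(\sigma_k,\yy_k,\vv_k)\,d\tau .
\]
\end{lemma}

\begin{proof}
For a dense sequence $(\zeta_j)$ in $X^*$, the Fenchel--Moreau theorem gives
$\psi(t,x,v)=\sup_j\{\langle\zeta_j,v\rangle-\psi^*(t,x,\zeta_j)\}$. In
particular $\psi$ is Borel. Let $\zeta\colon[0,T]\to X^*$ be a simple function.
Since
$\psi(\sigma_k,\yy_k,\vv_k)\ge\langle\zeta,\vv_k\rangle-\psi^*(\sigma_k,\yy_k,\zeta)$,
weak convergence, \ref{tpsi3} and Fatou's lemma show that the lower limit in the
statement is at least
\[
 \int_0^te^{-a\tau}\big(\langle\zeta,\vv\rangle-\psi^*(\tau,\xx,\zeta)\big)\,d\tau .
\]
Let $\zeta(\tau)$ be the first of $\zeta_1,\dots,\zeta_m$ that maximizes the
integrand. Letting $m\to\infty$, we conclude by monotone convergence.
\end{proof}

\subsubsection{The scheme}
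Put $K:=e^{aT}(1+|\varphi(0,x_0)|+T\psi_0+c)$, and let $R=R(K)$ be given by Lemma
\ref{lem:compact}(i) for $G$. For $k\ge1$, choose $M\ge1$ such that
$G(v)-ke^{aT}\|v\|>\psi_0$ whenever $\|v\|>M$, and a step $h=T/N\le(kM)^{-2}$. We
replace \eqref{eq:scheme} by
\[
 \begin{aligned}
 y_n&\in\argmin_{y\in B_R}\big\{e^{-at_n}\varphi(t_n,y)+kg(x_n-y)\big\},
 &\quad z_n&:=ke^{at_n}\DD g(x_n-y_n),\\
 v_n&\in\argmin_{v\in X}\big\{\psi(t_n,y_n,v)+\langle z_n,v\rangle\big\},
 &\quad x_{n+1}&:=x_n+hv_n .
 \end{aligned}
\]
As before, the minima exist, $\|v_n\|\le M$, and
$z_n\in\partial_x\varphi(t_n,y_n)$ if $\|y_n\|<R$. Call $E_n$ the first minimum.
The function $\tau\mapsto e^{-a\tau}\varphi(\tau,y_n)$ is Lipschitz, with
derivative $-e^{-a\tau}P(\tau,y_n)$. So, for $t=t_n+s\le T$ with $0\le s\le h$,
inequality \eqref{eq:onestep} becomes
\begin{multline*}
 e^{-at}\varphi(t,y_n)+kg(x_n+sv_n-y_n)
 \le E_n-\int_{t_n}^te^{-a\tau}P(\tau,y_n)\,d\tau\\
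 -se^{-at_n}\big(\psi(t_n,y_n,v_n)+\psi^*(t_n,y_n,-z_n)\big)+\frac sk .
\end{multline*}
Define $\xx_k,\yy_k,\zz_k$ as before, and let $\sigma_k:=t_n$ on $[t_n,t_{n+1})$.
Summing, and using $e^{-a\sigma_k(\tau)}\ge e^{-a\tau}$ and $\psi\ge0$, we obtain
for all $t\in[0,T]$
\begin{multline}\label{eq:discretet}
 e^{-at}\varphi(t,\yy_k(t))+kg\big(\xx_k(t)-\yy_k(t)\big)
 +\int_0^te^{-a\tau}\big(\psi(\sigma_k,\yy_k,\dot\xx_k)+P(\tau,\yy_k)\big)\,d\tau\\
 +\int_0^te^{-a\sigma_k}\psi^*(\sigma_k,\yy_k,-\zz_k)\,d\tau
 \le\varphi(0,x_0)+\frac tk .
\end{multline}

\subsubsection{The limit}
By \eqref{eq:lower}, all terms on the left of \eqref{eq:discretet} are uniformly
bounded below. Step 1 of Section \ref{sec:limit}, with $G$ in place of $\psi$ and
$\varphi(t,\cdot)$ in place of $\varphi$, therefore gives a subsequence and a
curve $\xx\in\calA$ such that $\dot\xx_k\weak\dot\xx$ in $L^1(0,T;X)$ and
$\yy_k(t)\to\xx(t)$ for every $t$. Also $\sigma_k(t)\to t$, since $h\le k^{-2}$.

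Take $t=T$ in \eqref{eq:discretet} and use $\psi\ge G$, $\psi^*\ge-\psi_0$ and
\eqref{eq:lower}. As $k\to\infty$ we find
\begin{equation}\label{eq:apriorit}
 \int_0^TG(\dot\xx)\,d\tau\le K(1+\|\xx\|_\infty),
\end{equation}
so $\|\xx\|_\infty<R$. Consequently
$S^-(\tau,\xx(\tau))\le\liminf_k\psi^*(\sigma_k(\tau),\yy_k(\tau),-\zz_k(\tau))$
for every $\tau$. Letting $k\to\infty$ in \eqref{eq:discretet}, by Lemma
\ref{lem:ioffe}, \ref{tphi1}, \ref{tphi3} and Fatou's lemma, we conclude that
$\calJ^a(t,\xx)\le0$ for all $t\in[0,T]$.

\subsubsection{The minimum}
Take a minimizing sequence with $\calJ^a(T,\xx_k)\le0$. By \eqref{eq:lower} its
elements satisfy \eqref{eq:apriorit}. They thus stay in $B_R$, and Lemma
\ref{lem:compact}(ii) provides a limit $\xx\in\calA$. The functions
$\Lambda_k(\tau):=(S^-+P)(\tau,\xx_k(\tau))$ are uniformly bounded below and have
bounded integrals. By \eqref{eq:lower} and the hypothesis of the theorem, each
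$(S^-+P)(\tau,\cdot)$ has boundedly compact sublevels.

Fix $\lambda,\delta>0$. For each $\tau$, since $\xx_k(\tau)\weak\xx(\tau)$, the
inequalities $\Lambda_k(\tau)\le\lambda$ and $\|\xx_k(\tau)-\xx(\tau)\|>\delta$
hold together for only finitely many $k$. By dominated convergence,
\[
 \limsup_{k\to\infty}\big|\{\tau:\|\xx_k(\tau)-\xx(\tau)\|>\delta\}\big|
 \le\sup_k\big|\{\Lambda_k>\lambda\}\big| ,
\]
and the right-hand side tends to $0$ as $\lambda\to\infty$. So $\xx_k\to\xx$ in
measure, and almost everywhere along a subsequence. Lemma \ref{lem:ioffe},
Fatou's lemma and \eqref{eq:wlsc} for $\varphi(T,\cdot)$ now give
$\calJ^a(T,\xx)\le\liminf_k\calJ^a(T,\xx_k)$. Hence $\xx$ is a minimizer and the
minimum is nonpositive.\qed

\end{document}
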